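# On the virial coefficients of a spin-imbalanced unitary Fermi gas at large order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Only the first five virial coefficients of the unitary Fermi gas have been computed, and the behavior of the rest has been a matter of conjecture. We determine this behavior when the ratio $t$ of the two spin fugacities is below a fixed threshold. We prove that the $l$th coefficient is asymptotic to the ideal-gas value $(-1)^{l+1}l^{-5/2}$ times a factor $A(t)R(t)^{-l}$, where $A$ and $R$ are analytic. The radius of convergence is thus exactly $|R(t)|$. A single number then controls the leading large-order term for every fixed number of minority atoms. The interaction is not treated as small. The balanced gas is not covered.

---

At a Feshbach resonance a two-component Fermi gas has no interaction length, and its equation of state is universal. This equation of state has been measured [1], and at high temperature it is compared with the virial expansion, whose $l$th coefficient requires the solution of an $l$-body problem. Bhaduri, van Dijk and Murthy [2] proposed to avoid this problem by multiplying the two-body coefficient by a Pauli suppression factor,

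$$\Delta b_l=(-1)^l\,2^{-(l-1)(l-2)/2}\,\Delta b_2 .\tag{1}$$

This comes close to $\Delta b_3=-0.3551$ [3]. Later work gave $\Delta b_4=0.062(2)$ [4,5] and $\Delta b_5=0.078(6)$ [5], whereas Eq. (1) gives $0.088$ and $-0.011$. Hou and Drut [5] conjectured that the coefficients with one minority atom alternate in sign, and Endo and Castin [6] found these coefficients for an infinitely heavy impurity. The large-order behavior of the diagrammatic series, a different expansion, was analyzed in Ref. [7]. For the virial series it is listed as an open problem by Castin [8]. Stability for all particle numbers was proved only recently, by Goto [9].

In this note we obtain the large-order law for the strongly imbalanced gas, with any number of minority atoms. The high orders are controlled by a singularity at negative fugacity, where one Matsubara mode of the majority atoms becomes massless. The Pauli principle forbids a contact interaction of this mode with itself. The singularity therefore moves but keeps its ideal-gas exponent. The same mechanism makes the $O(-2)$ model Gaussian [10], and has been used rigorously for random forests [11]. The main additional difficulty here is to reach this mode at infinite scattering length, with estimates that survive the zero-range limit.

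We use units $\hbar^2/2m=k_BT=1$, so that the thermal wavelength is $\lambda=\sqrt{4\pi}$. Let $z$ and $w=tz$ be the majority and minority fugacities. The pressure is expanded as

$$\lambda^3p=\sum_{n,m}b_{n,m}z^nw^m=\sum_lB_l(t)z^l,\qquad B_l(t)=\sum_m b_{l-m,m}t^m .\tag{2}$$

The coefficients of the balanced gas are $b_l=B_l(1)/2$.

We define the gas by the usual lattice regularization [12], on a torus of side $M$ with lattice spacing $\ell$. Both $M$ and $1/\ell$ are odd integers. Let $h$ be minus the lattice Laplacian, with dispersion $\epsilon_k$, and write $\int_k=\int d^3k/(2\pi)^3$ over the Brillouin zone. Then

$$H=d\Gamma(h)-g\int dx\,n_\uparrow n_\downarrow,\qquad \frac1g=\int_k\frac1{2\epsilon_k}.$$

Here $d\Gamma$ and $\Gamma$ denote additive and multiplicative second quantization. We take $M\to\infty$ and then $\ell\to0$. Our bounds are uniform in $\ell$. They imply that all the $b_{n,m}$ converge along some sequence $\ell\to0$, and the result holds for every such limit.

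**Theorem.** *There are constants $t_0>0$ and $C$, and functions $A,R$ analytic and nonzero for complex $|t|<t_0$, with $A(0)=R(0)=1$, such that*

$$B_l(t)=\frac{(-1)^{l+1}}{l^{5/2}}\,\frac{A(t)}{R(t)^{l}}\,\bigl[1+\delta_l(t)\bigr],\qquad |\delta_l(t)|\le Cl^{-1/4},\tag{3}$$

*for all $l\ge1$ and $|t|<t_0$.*

The proof first bounds traces in finite regions. It then reduces the minority atoms to a weak effective interaction for one majority mode, and finally integrates that mode scale by scale. Throughout, $|z|\le2$, $\ell$ is small and $M\ge M(\ell)$. Constants $C$ do not depend on $\ell$, $M$, the size of a region or the scale index. The particle number is $N$.

We begin with the traces. The argument uses Lieb's spin-reflection positivity [13] and the test matrix of Ref. [9], with a modified dispersion. Put $h'=h-h^{1/4}+C_0$. For $C_0\ge2$ we have $h'\ge(h+C_0)/2$, so the term $-h^{1/4}$ raises $\int_k(\epsilon_k+C_0)^{-1}$ by only $O(C_0^{-1/4})$. The difference $\int_k[\epsilon_k^{-1}-(\epsilon_k+C_0)^{-1}]$ stays above a positive constant. We can therefore fix $C_0$ so that $g\,h'^{-1}(x,x)<2$.

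Regard a state as a matrix $\mathsf W$ on the spinless Fock space, and let $K'=d\Gamma(h')$ on that space. Minus the Hamiltonian with $h'$ in place of $h$ acts as

$$\mathcal L\mathsf W=-K'\mathsf W-\mathsf WK'+g\int dx\,n(x)\mathsf Wn(x).$$

The semigroup $e^{s\mathcal L}$ preserves positive matrices, so the top eigenvalue of $\mathcal L$ has an eigenvector $\mathsf W\ge0$. Let $\mathsf G=\Gamma(1/h')$, $f=h'^{1/2}\delta_x$ and $u=h'^{-1/2}\delta_x$. Then

$$\mathsf G^{-1/2}n(x)\,\mathsf G\,n(x)\mathsf G^{-1/2}=a^\dagger(f)a(u)a^\dagger(u)a(f)\le h'^{-1}(x,x)\,a^\dagger(f)a(f).$$

Since $\int dx\,a^\dagger(f)a(f)=K'$, we get $\mathcal L\mathsf G\le0$. Taking the trace against $\mathsf W$ shows that the top eigenvalue is not positive. Hence

$$H\ge d\Gamma(h^{1/4})-C_0N.\tag{4}$$

For a potential $\theta(x)\in[0,\infty]$ let $\Theta=d\Gamma(\theta)$. Equation (4), the bound $\det(1+X)\le e^{\mathrm{tr}X}$ and the Golden–Thompson inequality give

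$$\mathrm{Tr}\,y^Ne^{-s(H+\Theta)}\le\exp\Bigl(Cy\int dx\,e^{-s\theta}\Bigr),\qquad y>0,\quad \tfrac12\le s\le1.\tag{5}$$

We next separate the two species. Let $S$ be a finite set of points $\xi=(x,\tau)$ with $0\le\tau\le1$, and let $\int dS=\sum_n\frac1{n!}\int d\xi_1\cdots d\xi_n$. Let $F_z(S)$ be the one-species trace of $z^Ne^{-d\Gamma(h)}$ with a density inserted at each point of $S$. The expansion in $g$ converges on a finite lattice, and suggests a norm:

$$\mathcal Z=\int dS\,g^{|S|}F_z(S)F_w(S),\qquad \|F\|^2=\int dS\,g^{|S|}|F(S)|^2.\tag{6}$$

A squared norm of this kind is again a trace for the interacting gas, to which Eq. (5) applies.

Divide space into unit cubes $c$ centered on the integer points. For a union $X$ of $|X|$ cubes put

$$\Psi_X=\sum_{Y\subset X}(-1)^{|X\setminus Y|}F_w^Y,$$

where in $F_w^Y$ the atoms are confined to $Y$ by hard walls. Then $F_w=\sum_X\Psi_X$. The function $\Psi_X(S)$ vanishes unless $S$ lies in $X$, and it factorizes over the components of $X$, with touching cubes counted as connected. It describes minority atoms that visit every cube of $X$. We show that for every $\delta>0$ there is $w_0>0$ such that

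$$\|\Psi_X\|\le\delta^{|X|}\qquad(|w|\le w_0).\tag{7}$$

Choose a set $X'$ of at least $|X|/343$ cubes of $X$ whose centers are at sup-distance at least 4 from one another. For $T\subset X'$ let $Q_T$ project on configurations with no minority atom in $T$, and put $U_T(s)=e^{-sQ_THQ_T}Q_T$. Here $H$ may already be restricted by other walls. The key estimate is that for $N$ atoms, $I\subset X'$, $\Lambda\ge1$ and $s\le1$,

$$\Bigl\|\sum_{T\subset I}(-1)^{|T|}U_T(s)\Bigr\|\le(2/\Lambda)^{|I|}e^{C\Lambda^2N}.\tag{8}$$

To prove it, let $\phi_c$ be the smaller of 1 and the distance from $c$ to the nearest minority atom, and let $\phi_T=\prod_{c\in T}\phi_c$. Then $\phi_TQ_T=\phi_T$. One hop changes at most one $\phi_c$, and by at most $\ell$. At most $N$ of the $\phi_c$ differ from 1. For a unit vector $v$ and $I'\subset I$ define

$$v_{I'}(s)=\sum_{T\subset I'}(-1)^{|T|}\phi_T\,U_{T\cup(I\setminus I')}(s)\,v .$$

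Since $[H,\phi_T]=\sum_{c\in T}[H,\phi_c]\phi_{T\setminus c}$, these vectors obey

$$\partial_sv_{I'}=-Q_{I\setminus I'}\Bigl(Hv_{I'}+\sum_{c\in I'}[H,\phi_c]\,v_{I'\setminus c}\Bigr),\qquad v_{I'}(0)=\prod_{c\in I'}(1-\phi_c)\,Q_{I\setminus I'}v .$$

Attach an auxiliary spin to each cube of $I$, and let $|I'\rangle$ be the state with the spins in $I'$ up. Put $\mathbf v=\sum_{I'}\Lambda^{|I'|}v_{I'}\otimes|I'\rangle$ and $\Xi=\sum_c\phi_c\sigma_c^y$. Then $\|\mathbf v(0)\|^2\le(1+\Lambda^2)^N$ and

$$\tfrac12\partial_s\|\mathbf v\|^2=-\bigl\langle\mathbf v,\bigl(H+\tfrac{i\Lambda}2[H,\Xi]\bigr)\mathbf v\bigr\rangle .$$

The operator in brackets differs from $e^{-i\Lambda\Xi/2}He^{i\Lambda\Xi/2}$ by at most $\Lambda^2N$ in norm. Indeed, each configuration allows at most $6N$ hops of amplitude $\ell^{-2}$, and each hop leaves a Taylor remainder of at most $\Lambda^2\ell^2/8$. By Eq. (4), $\|\mathbf v(s)\|\le e^{C\Lambda^2N}$. Finally,

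$$\sum_{T\subset I}(-1)^{|T|}U_Tv=\sum_{T\subset I}\ \prod_{c\in T}(\phi_c-1)\;v_{I\setminus T}.$$

Only terms with $|T|\le N$ survive on the right, and Eq. (8) follows.

Now $\|\Psi_X\|^2$ is an alternating sum of traces of $\bar w^{N_\uparrow}w^{N_\downarrow}e^{-H}$, with each species confined to a subset of $X$. Fix all walls except the minority walls in $X'$. Write $U_T(1)=U_T(\frac12)^2$ and distribute the differences over the two factors by the Leibniz rule. In each term one factor carries at least half of the differences. We bound that factor by Eq. (8), and the other in trace norm. If $H_X$ confines both species to $X$, the result is

$$\|\Psi_X\|^2\le C^{|X|}\Lambda^{-|X|/686}\;\mathrm{Tr}\,\bigl(|w|e^{C\Lambda^2}\bigr)^Ne^{-H_X/2}.$$

For $|w|\le e^{-C\Lambda^2}$ the trace is at most $e^{C|X|}$, by Eq. (5). A large $\Lambda$ proves Eq. (7).

We turn to the majority atoms, whose fugacity is not small. Wick's theorem gives $F_z(S)=\det(1+ze^{-h})\det[G(\xi,\xi')]_{\xi,\xi'\in S}$, with

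$$G=G_0+zG_1-z^2G_2,$$

$$G_0=-1_{\tau>\tau'}\,e^{-(\tau-\tau')h},\qquad G_1=e^{-(1+\tau-\tau')h},\qquad G_2=\frac{e^{-(2+\tau-\tau')h}}{1+ze^{-h}} .$$

Let $0\le\chi\le1$ be a smooth radial function, equal to 1 up to radius 1 and to 0 beyond radius 2. We split the propagator into three parts,

$$G=G^{\rm loc}+E+G^{\rm IR},\qquad G^{\rm loc}=\chi\bigl(2(x-x')\bigr)(G_0+zG_1),\qquad G^{\rm IR}=-z^2\chi(k)G_2.\tag{9}$$

Call a kernel *regular* if its derivatives up to order 20 in each argument are $O\bigl((1+|x-x'|)^{-20}\bigr)$. Spatial derivatives are lattice differences. For $|x-x'|\ge\frac12$ the heat kernel, extended by zero to negative times, has this property uniformly in small $\ell$. This follows by shifting its momentum contour by $i\min(\tau^{-1/2},\ell^{-1})$. Also $|z|e^{-\epsilon_k}<0.9$ for $|k|\ge1$. Hence the remainder $E$ is regular, and it is analytic in $z$.

Regular kernels have a convenient expansion. Take a smooth, cubic-symmetric partition of unity $\sum_c\kappa(x-c)=1$, with $\kappa$ supported in $|x|_\infty<1$. For $\alpha=(c,\nu)$ with $\nu\in\mathbb Z^4$, put

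$$f_\alpha(\xi)=(1+|\nu|)^{-10}\,\kappa(x-c)\,e^{i\pi\nu\cdot(x-c,\tau)/2}.$$

The spatial components of $\nu$ run over one lattice period. Extending $E$ smoothly in time and taking Fourier series in boxes of side 4 gives $E=\sum f_\alpha E_{\alpha\alpha'}f_{\alpha'}$, with

$$|E_{\alpha\alpha'}|\le C(1+|\nu|)^{-10}(1+|\nu'|)^{-10}(1+|c-c'|)^{-20}.\tag{10}$$

Introduce Grassmann fields $\eta=\sum f_\alpha\eta_\alpha$ and $\bar\eta=\sum f_\alpha\bar\eta_\alpha$. Let $\mu_G$ be the Gaussian integral in which $\bar\psi(\xi')\psi(\xi)$ has expectation $G(\xi,\xi')$, and let $\mu_G*$ denote convolution with it. For $S$ in $X$ define

$$\mathcal A_G(S)=\int d\mu_G(\psi)\prod_{\xi\in S}(\bar\psi+\bar\eta)(\xi)\,(\psi+\eta)(\xi).$$

Let $\|\mathcal A\|_\rho$ be the sum over all monomials in $\eta_\alpha,\bar\eta_\alpha$ of $\rho^{\rm degree}$ times the norm (6) of the coefficient, with $S$ restricted to $X$. We show that for every $\rho$,

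$$\|\mathcal A_{G^{\rm loc}}\|_\rho\le e^{C(\rho)|X|}.\tag{11}$$

Let $P$ project on the points within distance 5 of $X$, and put $G^X=G_0+ze^{-\tau h}Pe^{-(1-\tau')h}$. The difference

$$E'=G^{\rm loc}-G^X=-\bigl[1-\chi(2(x-x'))\bigr](G_0+zG_1)+ze^{-\tau h}(1-P)e^{-(1-\tau')h}$$

is regular on the Fourier boxes needed for $X$. We have $\mathcal A_{G^{\rm loc}}=\mu_{E'}*\mathcal A_{G^X}$. A Grassmann derivative has norm at most $1/\rho$, so this convolution increases the norm by at most $\exp(\rho^{-2}\sum|E'_{\alpha\alpha'}|)\le e^{C(\rho)|X|}$. It therefore suffices to treat $G^X$.

To write $\mathcal A_{G^X}$ as a trace, add a second, noninteracting copy of the majority species. The densities at $S$ count only the first copy. Replace the fugacity by the operator

$$\hat z=zP\otimes e_+e_-^{\mathsf T},\qquad e_\pm=(1,\pm1)^{\mathsf T}.$$

Since $e_-^{\mathsf T}e_+=0$, the free trace is $\det(1+\hat ze^{-h})=1$. The propagator is $G_0+e^{-\tau h}\hat ze^{-(1-\tau')h}$, and its first diagonal element is $G^X$.

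By Duhamel's formula, $f_\alpha$ is generated by the initial value $f_\alpha(\cdot,0)$ and the source $(\partial_\tau+h)f_\alpha$. It is also generated, backward in time, by the final value $f_\alpha(\cdot,1)$ and the sink $(-\partial_\tau+h)f_\alpha$. These data are supported where $P=1$, and their time-integrated $L^2$ norms are $O\bigl((1+|\nu|)^{-8}\bigr)$.

Insert creation operators for the sources along $e_+$, and annihilation operators for the sinks along $e_-$. Each contracts with the first copy to give $-f_\alpha$, and a source never contracts with a sink. By Wick's theorem, every coefficient of $\mathcal A_{G^X}$ is, up to sign, the trace of $\Gamma(\hat z)$ times the evolution with these insertions.

Extend $S$ to the whole torus, which can only increase the norm. The squared norm of the coefficient is then a trace for $\widetilde H$, the sum of $H$ and two free species, with bounded insertions. Let $\theta$ be the distance to the support of $P$, and put $\Theta'=\Theta-N\ln4$. Since $\hat z=\hat ze^{-\theta}$ and $\|\hat z\|\le4$, the fugacity factor is a contraction times $e^{-\Theta'}$. We spread this weight over the time interval, in the manner of Combes and Thomas [14]. Each insertion changes by a factor of at most 4, and the generator becomes

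$$\Theta'+e^{-\tau\Theta'}\widetilde He^{\tau\Theta'}.$$

In its Hermitian part the hopping amplitudes are multiplied by a hyperbolic cosine equal to $1+O(\ell^2)$. That part is thus at least $\widetilde H+\Theta-CN$. Now use the Trotter formula, Hölder's inequality, and the Schatten-norm bound $\|e^{-Y}\|_q\le\|e^{-(Y+Y^\dagger)/2}\|_q$ [15]. The trace is bounded by the product of the norms of the insertions times $\mathrm{Tr}\,e^{-(\widetilde H+\Theta-CN)}$. By Eq. (5), which also holds for the free species, the last factor is at most $e^{C|X|}$. Summing over monomials gives

$$\|\mathcal A_{G^X}\|_\rho\le e^{C|X|}\prod_\alpha\bigl[1+C\rho(1+|\nu|)^{-8}\bigr]^2,$$

where $\alpha$ runs over the cubes in or touching $X$. This proves Eq. (11).

We can now combine the two species. The kernel $G^{\rm loc}$ does not connect different components of $X$. Equations (6) and (9) therefore give

$$\frac{\mathcal Z}{\det(1+ze^{-h})}=\int d\mu_{E+G^{\rm IR}}\sum_{\{X_i\}}\prod_iK_{X_i},\qquad K_X=\int dS\,g^{|S|}\Psi_X(S)\,\mathcal A_{G^{\rm loc}}(S),$$

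where the $X_i$ are connected and do not touch. By the Cauchy–Schwarz inequality and Eqs. (7) and (11), $\|K_X\|_\rho\le(\delta e^{C(\rho)})^{|X|}$. The $K_X$ lie in a commutative Banach algebra, so for small $\delta$ the Mayer expansion converges [16]. It writes the sum as $e^V$ with $V=\sum_XV_X$, where $X$ is connected and $\sum_{X\ni c}e^{|X|}\|V_X\|_\rho$ is as small as we wish.

For the remaining integrations we need norms at the length scales $L^j$, where $L$ is a large constant. Consider an even interaction $V$ invariant under integer translations. Let $\|V_n\|_j$ be the absolute sum of its antisymmetric kernel of degree $n$, with the cube of the first argument fixed and with weight $(1+L^{-j}\,\mathrm{diameter})^6$. For $n=0$ take the modulus of the constant per cube. Put

$$\|V\|_{j,\rho}=L^{3j}\sum_n(\rho L^{-j/2})^n\|V_n\|_j .$$

We use the standard fermionic tree bound [17], in the following form. Suppose the covariance consists of inner products of vectors of length at most $\gamma L^{-j/2}$, and its weighted row and column sums are at most $DL^{2j}$. If $\rho\ge2\gamma$ and $D\rho^{-2}\|V\|_{j,4\rho}$ is below an absolute constant, then the connected expansion converges absolutely and

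$$\|\ln(\mu*e^V)\|_{j,\rho}\le2\|V\|_{j,4\rho}.\tag{12}$$

The weight is allowed because it is submultiplicative along trees.

By Eq. (10), the matrix $E_{\alpha\alpha'}$ is a bounded operator and satisfies these conditions at $j=0$. We integrate it first. Let $\tilde\chi$ be a smooth radial cutoff, equal to 1 for $|k|\le2$ and to 0 for $|k|\ge3$. Put $\Phi(x,\tau)=\int_k\tilde\chi(k)e^{ikx-\tau\epsilon_k}$. The covariance $G^{\rm IR}$ is realized by

$$\eta(\xi)=-z^2\sum_u\Phi(x-u,\tau)\psi_u,\qquad \bar\eta(\xi)=\sum_u\Phi(x-u,2-\tau)\bar\psi_u,$$

where $\psi_u$ is a single Grassmann field on the integer points, with covariance $\chi(k)/(1+ze^{-\epsilon_k})$. Since $\Phi$ is regular, the substitution changes $\rho$ only by a constant factor.

For small $z$ all these expansions converge uniformly in $M$, and each term has a limit as $M\to\infty$. We thus obtain

$$p=\int_k\ln(1+ze^{-\epsilon_k})+\mathcal F\Bigl(\frac{\chi}{1+ze^{-\epsilon}},\,W\Bigr),\tag{13}$$

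where $\mathcal F(\mathcal C,W)$ is $\ln\int d\mu_{\mathcal C}\,e^W$ per cube. The interaction $W$ is analytic for $|z|<2$ and $|t|<t_0$, and it vanishes at $t=0$. It conserves particle number and has cubic symmetry. Given any $\rho$ and $\varepsilon$, we can choose $t_0$ so that $\|W\|_{0,4\rho}\le\varepsilon$.

By Eq. (12), Eq. (13) continues $p$ analytically to any fixed distance from the cut $z\le-1$, provided $t_0$ is small. It remains to study the neighborhood of $z=-1$. The constants will be chosen in the order $L$, a radius $r_0$, then $\rho$, $\varepsilon$ and $t_0$. From here on $C$ may depend on $L$, $r_0$ and $\rho$.

Put $\chi_j(k)=\chi(L^jk)$ and $\tilde\chi_j(k)=\tilde\chi(L^jk)$. For a function of $k$, let $|\cdot|_j$ be the absolute sum of its Fourier coefficients with weight $(1+L^{-j}|u|)^6$. This is an algebra norm. As usual [18], we move the quadratic terms into the propagator at each step. We construct a representation

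$$p=\sum_{i\le j}e_i+\int_k\ln\omega_j+\mathcal F(\chi_j/\omega_j,W_j),\qquad \omega_j=1+ze^{-\epsilon_k}+\sum_{i\le j}\chi_i\Sigma_i,\tag{14}$$

in which $W_j$ contains only terms of degree four or more. The inductive claim is that $W_j$, $\Sigma_j$ and $e_j$ are analytic in $t$ and in $z\in\mathbb D_j=\{|z-z_j(t)|<r_0L^{-2j}\}$, with

$$\|W_j\|_{j,4\rho}\le\varepsilon L^{-j/2},\qquad |\Sigma_j|_j\le C\varepsilon L^{-5j/2},\qquad |e_j|\le C\varepsilon L^{-7j/2}.\tag{15}$$

We start from $z_0=-1$ and $W=e_0+\bar\psi\Sigma_0\psi+W_0$. For $j\ge1$, the center $z_j$ will be the zero of $m_{j-1}(z)=\omega_{j-1}(0)$.

By Eq. (15) and Cauchy's estimate, $\partial_zm_j=1+O(\varepsilon)$ on the half-size disc $\frac12\mathbb D_j$. Also $m_j(z_j)=\Sigma_j(0)$. So $m_j$ has a unique zero $z_{j+1}$ in that disc. It is analytic in $t$ and satisfies

$$|z_{j+1}-z_j|\le C\varepsilon L^{-5j/2}.\tag{16}$$

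Hence $\mathbb D_{j+1}\subset\frac12\mathbb D_j$, and $|m_j|\le2r_0L^{-2j-2}$ on $\mathbb D_{j+1}$.

We shall use twice the elementary inequality

$$\min(1,L^{-j}x)^2(1+L^{-j}x)^6\le64L^{-2(j-i)}(1+L^{-i}x)^6,\qquad x\ge0,\ i\le j.\tag{17}$$

Each $\Sigma_i$ is even. The Fourier transform of $\tilde\chi_j[\Sigma_i-\Sigma_i(0)]$ is therefore a sum of second differences of the transform of $\tilde\chi_j$. Equation (17) bounds its norm $|\cdot|_j$ by $CL^{-2(j-i)}|\Sigma_i|_i$. Summing over $i$, we find that on the support of $\chi_j$

$$\omega_j=m_j-z(1-e^{-\epsilon_k})+\delta\omega_j,\qquad |\delta\omega_j|_j\le C\varepsilon L^{-2j}.\tag{18}$$

Fix $r_0$ small. For $z\in\mathbb D_{j+1}$, the sum of the first two terms has modulus at least $L^{-2j}/C$ in a neighborhood of the support of $\chi_j-\chi_{j+1}$, and it is smooth on the scale $L^{-j}$. A geometric series in $\delta\omega_j$ shows that the covariance $\mathcal C_j=(\chi_j-\chi_{j+1})/\omega_j$ obeys

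$$|\mathcal C_j|_j\le DL^{2j},\qquad \int_k|\mathcal C_j|\le\gamma^2L^{-j}.$$

Here $\gamma$ and $D$ are independent of $j$, and also of $\rho$ once $\varepsilon$ is small. The second bound supplies the inner-product representation, so Eq. (12) applies. Write

$$\ln(\mu_{\mathcal C_j}*e^{W_j})=e_{j+1}+\bar\psi\Sigma_{j+1}\psi+\widetilde W .$$

Equation (12) gives the last two bounds of Eq. (15) at step $j+1$, and $\|\widetilde W\|_{j,\rho}\le2\varepsilon L^{-j/2}$. Absorbing $\Sigma_{j+1}$ in the Gaussian measure changes $\omega_j$ to $\omega_{j+1}$ and adds $\int_k\ln(\omega_{j+1}/\omega_j)$ to the pressure. This reproduces Eq. (14).

The first bound of Eq. (15) is where the Pauli principle enters. The remaining field has momenta in the support of $\chi_{j+1}$. We may therefore filter each field in $\widetilde W$ with $\tilde\chi_{j+1}$, and we call the result $W_{j+1}$. A monomial of degree $2n\ge4$ contains two factors $\psi$ and two factors $\bar\psi$, and

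$$\psi_{u}\psi_{u'}=\psi_{u}(\psi_{u'}-\psi_{u}),\qquad \bar\psi_{u}\bar\psi_{u'}=\bar\psi_{u}(\bar\psi_{u'}-\bar\psi_{u}).$$

After filtering, each of the two differences gains a factor $\min(1,L^{-j-1}|u-u'|)$. By Eq. (17),

$$\|(W_{j+1})_{2n}\|_{j+1}\le C_1^nL^{-2}\|\widetilde W_{2n}\|_j,$$

with $C_1$ an absolute constant. The change from $\|\cdot\|_{j,\rho}$ to $\|\cdot\|_{j+1,4\rho}$ contributes a factor $16^nL^{3-n}$. The total factor is $(16C_1)^nL^{1-n}$. For large $L$ this is at most $\frac12L^{-1/2}$ for all $n\ge2$, which closes the induction.

By Eq. (16), the centers $z_j(t)$ converge to an analytic function $z_c(t)=-1+O(\varepsilon)$. Put $y=z-z_c$ and consider the overlapping sectors

$$\tfrac18r_0L^{-2j-2}<|y|<\tfrac14r_0L^{-2j},\qquad |\arg y|<3\pi/4 .$$

In the $j$th sector $m_j=y\,[1+O(\varepsilon)]$. The first two terms of Eq. (18) cannot cancel there, so their sum has modulus at least $L^{-2j}/C$ for all $|k|\le3L^{-j}$. Equation (12) then applies to the whole covariance $\chi_j/\omega_j$. It shows that the last term of Eq. (14) is analytic and $O(L^{-7j/2})$.

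All the steps leading from Eq. (13) to Eq. (14) are identities of power series in $t$. The analytic functions of $(y,t)$ obtained in the different regions therefore agree on their overlaps. Together they continue the virial series to the domain $|\arg y|<2\pi/3$, $|y-1|<1.4$.

We now extract the singularity. Cauchy's estimate bounds the second $z$-derivatives of $\sum_ie_i$ and of $\mathcal F$ in Eq. (14) by $CL^{j/2}=O(|y|^{-1/4})$. For the logarithmic term, put $q=|k|+|y|^{1/2}$ and define, at $k=0$ and $z=z_c$,

$$\zeta_1=1+\sum_{i\ge0}\partial_z\Sigma_i,\qquad \zeta_2=-z_c+\tfrac16\sum_{i\ge0}\nabla_k^2\Sigma_i .$$

Both are $1+O(\varepsilon)$. Moreover $1+z_c+\sum_i\Sigma_i=0$ at the same point.

For $i\le j$ with $L^iq\le1$, expand $\Sigma_i$ to first order in $y$ and to second order in $k$. By cubic symmetry the remainder is $O\bigl(\varepsilon L^{-5i/2}(L^iq)^4\bigr)$. For all other $i$ we have $L^iq\ge1/C$, and we bound both $\chi_i\Sigma_i$ (when $i\le j$) and the Taylor polynomial by $C\varepsilon q^2L^{-i/2}$. Each of the two sums is $O(\varepsilon q^{5/2})$. The $z$-derivatives are treated in the same way. For $|k|\le2$ this gives

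$$\omega_j=\zeta_1y+\zeta_2k^2+O(q^{5/2}),\qquad \partial_z\omega_j=\zeta_1+O(q^{1/2}),\qquad \partial_z^2\omega_j=O(q^{-3/2}).$$

It also gives $\omega_j=y-z(1-e^{-\epsilon_k})+O(\varepsilon q^2)$, so that $|\omega_j|\ge q^2/C$. Hence

$$\partial_z^2\ln\omega_j=-\frac{\zeta_1^2}{(\zeta_1y+\zeta_2k^2)^{2}}+O(q^{-7/2}).$$

Momenta $|k|>2$ contribute $O(1)$. Using $\int d^3k\,(2\pi)^{-3}(k^2+m^2)^{-2}=1/(8\pi m)$, we arrive at

$$\partial_z^2p=-\frac{(\zeta_1/\zeta_2)^{3/2}}{8\pi\,(z-z_c)^{1/2}}+O\bigl(|z-z_c|^{-1/4}\bigr).\tag{19}$$

The transfer theorem of Flajolet and Odlyzko [19] concerns a function analytic in a disc of radius larger than $|z_c|$, apart from an outward wedge at $z_c$ of opening less than $\pi$. It states that a bound $O(|1-z/z_c|^{-s})$ gives Taylor coefficients $O(|z_c|^{-n}n^{s-1})$. Our domain contains such a region. The coefficients of $(1-z/z_c)^{-1/2}$ are $z_c^{-n}(\pi n)^{-1/2}[1+O(1/n)]$, and $\lambda^3=8\pi^{3/2}$. Equation (19) therefore yields Eq. (3), with

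$$R=-z_c,\qquad A=(R\,\zeta_1/\zeta_2)^{3/2}.\tag{20}$$

All constants are independent of $\ell$. By Montel's theorem, $A$ and $R$ converge along a subsequence as $\ell\to0$, and Eq. (3) passes to the limit for each $l$. This completes the proof.

Equation (3) shows that the radius of convergence is exactly $|R(t)|$. It also resolves the coefficients by spin. Put $r=R'(0)$. On the circle $|t|=1/l$ we have $AR^{-l}=e^{-rlt}+O(1/l)$. Cauchy's formula then gives, for every fixed $m$,

$$b_{n,m}=(-1)^{n+1}\,n^{\,m-5/2}\Bigl[\frac{r^m}{m!}+O(n^{-1/4})\Bigr].\tag{21}$$

Thus the one-impurity problem fixes the leading term for every number of impurities.

We have not computed $r$, and we have not proved that it is nonzero. The published coefficients indicate that it is close to 1. In the normalization of Eq. (2), $b_{1,1}=\sqrt2$ and $b_{2,1}=-0.3551$ [3], while Ref. [5] gives $b_{3,1}=0.186$ and $b_{4,1}=-0.120$. The corresponding values of $(-1)^{n+1}n^{3/2}b_{n,1}$ are

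$$1.41,\qquad1.00,\qquad0.97,\qquad0.96 .$$

With $r\approx0.95$, the leading term of Eq. (21) is $-0.32$ for $b_{2,2}$ and $0.26$ for $b_{3,2}$. The values of Ref. [5] are $-0.249$ and $0.198$. The signs and approximate sizes are already right at these low orders.

If $r>0$, as these numbers suggest, three conclusions follow. First, the alternation conjectured by Hou and Drut holds for all large $n$. Second, at fixed $m$ and large total order $l$, the sign $(-1)^l$ of Eq. (1) is right for odd $m$ and reversed for even $m$. This agrees with the observation [5] that the two-impurity sector makes $\Delta b_5$ positive. Third, $R(t)>1$ for small $t>0$, so the interaction part of $B_l(t)$ asymptotically cancels the ideal part. It then decays as $(-1)^ll^{-5/2}$, far more slowly than Eq. (1). Whenever $R$ is not constant, there are also complex $t$ with $|R(t)|<1$, and then $\max_m|b_{l-m,m}|$ grows exponentially with $l$.

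A simple factor therefore does relate the higher virial coefficients to known ones, at least in the strongly imbalanced gas. It is geometric in $l$, and it multiplies the ideal-gas coefficient. We have not estimated $t_0$. The proof does not reach $t=1$, where both spin states have a soft mode and the Pauli principle no longer forbids their contact interaction. The large-order behavior of the balanced gas remains open.

---

[1] S. Nascimbène *et al.*, Nature **463**, 1057 (2010); M. J. H. Ku *et al.*, Science **335**, 563 (2012).

[2] R. K. Bhaduri, W. van Dijk and M. V. N. Murthy, Phys. Rev. Lett. **108**, 260402 (2012); arXiv:1310.4726.

[3] X.-J. Liu, H. Hu and P. D. Drummond, Phys. Rev. Lett. **102**, 160401 (2009).

[4] S. Endo and Y. Castin, J. Phys. A **49**, 265301 (2016).

[5] Y. Hou and J. E. Drut, Phys. Rev. Lett. **125**, 050403 (2020). Their $\Delta b_{nm}$ is half of our $b_{n,m}$.

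[6] S. Endo and Y. Castin, arXiv:2203.00916.

[7] R. Rossi, T. Ohgoe, K. Van Houcke and F. Werner, Phys. Rev. Lett. **121**, 130405 (2018).

[8] Y. Castin, arXiv:2410.20866.

[9] Y. Goto, arXiv:2612.22150.

[10] R. Balian and G. Toulouse, Phys. Rev. Lett. **30**, 544 (1973); M. E. Fisher, *ibid.* **30**, 679 (1973).

[11] R. Bauerschmidt, N. Crawford and T. Helmuth, Invent. Math. **237**, 445 (2024).

[12] E. Burovski, N. Prokof'ev, B. Svistunov and M. Troyer, Phys. Rev. Lett. **96**, 160402 (2006).

[13] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] R. Bhatia, *Matrix Analysis* (Springer, 1997), Theorem IX.3.1.

[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[17] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); A. Lesniewski, *ibid.* **108**, 437 (1987); M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000), Theorem 1. For weighted norms see A. Giuliani, V. Mastropietro and S. Rychkov, arXiv:2008.04361.

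[18] G. Benfatto and G. Gallavotti, *Renormalization Group* (Princeton University Press, 1995).

[19] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
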